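\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bigO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Short proofs of global rigidity and exponential moment asymptotics\\ for edge point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier and Claeys showed that exponential moment bounds for a counting function imply global rigidity of the points, and they computed these moments for the Wright's generalized Bessel and Meijer-$\mathrm G$ processes. We give simpler proofs of both results. Rigidity follows from one Chernoff bound on each side of each point; we also correct a uniformity claim in the original statement. The exponential moments, with the multiplicative constant and the original error term, follow from a single differential identity, which we evaluate by Cauchy's theorem. The known asymptotics for the Bessel process are not used.
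\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 60B20, 60G55, 41A60, 35Q15.}

\noindent{\small{\sc Keywords}: Rigidity, Counting statistics, Hard edge, Fredholm determinants, Riemann--Hilbert problems.}

\section{Introduction and statement of results}

The eigenvalues of a large random matrix stay close to deterministic positions. Measured in units of the local spacing, the largest deviation is only logarithmic in the size of the matrix, and for several ensembles the constant in front of the logarithm is known \cite{ABB,CFLW}. It is natural to ask for such \textit{global rigidity} in the infinite point processes that appear at the edge of the spectrum. These include the Airy and Bessel processes, the \textit{Wright's generalized Bessel process} of Muttalib--Borodin ensembles \cite{Borodin}, and the \textit{Meijer-$\mathrm G$ process} of matrix products \cite{KZ,KKS}.

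Charlier and Claeys \cite{CC} obtained upper bounds for all four processes from two main results. The first is a general theorem which turns exponential moments of the counting function into rigidity. The second gives the asymptotics of these moments for the last two processes. In this paper we reprove both. Statement numbers in \cite{CC} refer to its arXiv version, and no result of \cite{CC} is used in our proofs.

\paragraph{General rigidity theorem.}
Let $x_1\le x_2\le\cdots$ be the points of a locally finite point process on $\R$ that is almost surely bounded below, and let $N(s)=\#\{k:x_k\le s\}$.

\begin{assumptions}\label{ass}
We are given constants $\mathrm C,a>0$, $M>\sqrt{2/a}$, $s_0\in\R$, and continuous, strictly increasing, unbounded functions $\mu,\sigma:[s_0,+\infty)\to[0,+\infty)$ with the following properties.
\begin{enumerate}
\item[(1)] For $|\gamma|\le M$ and $s>s_0$,
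\begin{equation}\label{expbound}
\mathbb E\big[e^{-\gamma N(s)}\big]\le \mathrm C\,e^{-\gamma\mu(s)+\frac{\gamma^2}{2}\sigma^2(s)}.
\end{equation}
\item[(2)] The function $v=\sigma^2\circ\mu^{-1}$ is concave, and $v(k)\sim a\log k$ as $k\to+\infty$.
\end{enumerate}
\end{assumptions}

These are weaker than \cite[Assumptions 1.1]{CC}, which also ask for differentiability, strict concavity, and two conditions on $s\mu'(s)$. Put $\epsilon_0=\min\{1,\frac{aM^2}{2}-1\}$ and
\[
P_\epsilon(n)=\mathbb P\left(\sup_{k\ge n}\frac{|\mu(x_k)-k|}{\sigma^2(\mu^{-1}(k))}>\sqrt{\frac2a(1+\epsilon)}\right),
\]
where the quotient is read as $+\infty$ if $\mu(x_k)$ is undefined.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Suppose that Assumptions \ref{ass} hold.
\begin{enumerate}
\item[(i)] For every $\epsilon\in(0,\epsilon_0]$ there is $s_1>0$ such that
\begin{equation}\label{rigidity}
P_\epsilon(\mu(2s))\le P_\epsilon(\mu(s))\le \frac{9\mathrm C\,\mu(s)^{-\epsilon/2}}{\epsilon},\qquad s\ge s_1.
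\end{equation}
In particular, $P_\epsilon(n)\to0$ as $n\to\infty$ for every $\epsilon>0$.
\item[(ii)] If $v(k)\ge a\log k-\bigO(1)$, there are $c,s_1>0$ such that $P_\epsilon(\mu(s))\le c\,\mu(s)^{-\epsilon}/\epsilon$ for all $s\ge s_1$ and all $\epsilon\in(0,\epsilon_0]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is \cite[Theorem 1.2]{CC}, except that the threshold $s_1$ is worded there as independent of $\epsilon$. That uniformity is false under the assumptions of \cite{CC}, as Remark \ref{rem:counter} shows. Part (ii) restores it, with a better exponent, under a condition that holds in every application in \cite{CC}.
\end{remark}

\paragraph{Outline of the proof of Theorem \ref{thm:rigidity}.}
The proof in \cite{CC} first controls the supremum of $|N-\mu|/\sigma^2$ over a half-line by discretization, and then converts this into a bound on the points. Both steps can be dropped. The event $\{x_k>y\}$ equals $\{N(y)<k\}$, so it is enough to bound $N$ at two deterministic points for each $k$. This equivalence is classical, see for instance \cite{Gustavsson,CG}. The observation here is that it already gives the constant $\sqrt{2/a}$.

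\paragraph{Exponential moments and rigidity for the Wright's generalized Bessel and Meijer-$\mathrm G$ processes.}
Both processes are determinantal on $(0,+\infty)$. By \cite{CGS}, their kernels are
\begin{equation}\label{kernel}
\mathbb K(x,y)=\frac{1}{(2\pi i)^2}\int du\int dz\,\frac{F(u)}{F(z)}\frac{x^{-u}y^{z-1}}{z-u},
\end{equation}
where $F$ is, respectively,
\[
F^{\rm Wr}(z)=\frac{\Gamma(z+\frac\alpha2)}{\Gamma\big(\frac1\theta(\frac\alpha2+1-z)\big)},\qquad
F^{\rm Me}(z)=\frac{\Gamma(z)\prod_{j=1}^q\Gamma(1+\mu_j-z)}{\prod_{j=1}^r\Gamma(1+\nu_j-z)}.
\]
Here $\theta>0$ and $\alpha>-1$, while $r>q\ge0$, $\nu_j\ge0$ and $\mu_j>\nu_j$ are integers. The poles of $F$ lie in $(-\infty,\frac12)$ and its zeros in $(\frac12,+\infty)$. The $u$-contour runs upward between the poles and the line $\frac12+i\R$, and the $z$-contour runs upward between this line and the zeros. Both end in non-vertical half-lines, and their precise shape is irrelevant.

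We treat the two cases together by setting
\[
\begin{array}{llll}
\text{Wright:}&\rho=\dfrac{\theta}{1+\theta},&\lambda=(1+\theta)\Big(\dfrac s\theta\Big)^{\rho},&\eta=\dfrac{1-\theta+2\alpha}{2(1+\theta)},\\[3mm]
\text{Meijer:}&\rho=\dfrac1{1+r-q},&\lambda=(1+r-q)s^\rho,&\eta=\rho\Big(\sum_{j=1}^r\nu_j-\sum_{j=1}^q\mu_j\Big),
\end{array}
\]
and $\mu(s)=\frac\lambda\pi\sin\pi\rho$. The next statement is \cite[Theorems 1.8 and 1.16]{CC} in this notation.

\begin{theorem}[Exponential moments]\label{thm:moments}
For both processes, as $s\to+\infty$,
\[
\mathbb E\big[e^{-2\pi\nu N(s)}\big]=G(1+i\nu)G(1-i\nu)\,\big(4\lambda\sin^2\pi\rho\big)^{\nu^2}\exp\Big(-2\pi\nu\big(\mu(s)-\eta\big)+\bigO(s^{-\rho})\Big),
\]
uniformly for $\nu$ in compact subsets of $\R$. Here $G$ is Barnes' $G$-function.
\end{theorem}

Hence Assumptions \ref{ass} hold with $a=\frac1{2\pi^2}$, $M=10$ and $\sigma^2=a\log\mu$. Since then $v(k)=a\log k$, Theorem \ref{thm:rigidity}(ii) gives the following.

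\begin{corollary}\label{cor}
For both processes there are $c,s_1>0$ such that, for all $s\ge s_1$ and $\epsilon\in(0,1]$,
\[
\mathbb P\left(\sup_{k\ge\mu(s)}\frac{|\mu(x_k)-k|}{\log k}>\frac{\sqrt{1+\epsilon}}{\pi}\right)\le\frac{c\,\mu(s)^{-\epsilon}}{\epsilon}.
\]
\end{corollary}

The case $\theta=1$ is the Bessel process, up to scaling. The same bound holds for the reflected Airy process, with $\mu(s)=\frac2{3\pi}s^{3/2}$. For that process we take \eqref{expbound}, with $\sigma^2=\frac1{2\pi^2}\log\mu$, from \cite{BB,CCAiry}, as is done in \cite{CC}.

\paragraph{Outline of the proof of Theorem \ref{thm:moments}.}
We keep the framework of \cite{CC}: the $2\times2$ Riemann--Hilbert (RH) problem of \cite{CGS}, two factorizations of its jump, and parabolic cylinder parametrices as in \cite{Its,DZ}. Sections \ref{sec:RH} and \ref{sec:steepest} set this up, with explicit straight contours in place of a study of level curves.

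The main simplification lies in what comes next. In \cite{CC}, the error term comes from a differential identity in $s$, which needs the second order term of the small norm expansion and a structural result at higher orders. The constant comes from a second identity, analyzed in twelve lemmas. It leads to integrals of parabolic cylinder functions, which are identified through the Bessel asymptotics of \cite{Charlier}. In Section \ref{sec:proof} we use only the identity in $\nu$ and the first order term. Near a saddle point, the integrand is the jump of a piecewise analytic function. Its integral therefore moves to a circle, on which asymptotic expansions are available, and Barnes' function appears as a residue.

This integrand is the Malgrange--Bertola form \cite{Bertola}. The idea of expressing it by residues comes from the theory of linear ODEs with rational coefficients \cite{Bertola,ILP}, and in that setting Bothner, Its and Prokhorov \cite{BIP} obtained the constants for the thinned sine, Airy and Bessel processes. We have no such ODE for our RH problem, but the ODE of the local parametrix is enough. Constants for related determinants were found by other deformation arguments in \cite{KKMST,GKM}.

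\section{Proof of Theorem \ref{thm:rigidity}}

Let $\gamma=\sqrt{\frac2a(1+\epsilon)}\le M$ and $y_\pm=\mu^{-1}(k\pm\gamma v(k))$, with $k$ large. If $|\mu(x_k)-k|>\gamma v(k)$, then $x_k<y_-$ or $x_k>y_+$, and so $N(y_-)\ge k$ or $N(y_+)\le k$. By Markov's inequality and \eqref{expbound},
\begin{align*}
\mathbb P\big(N(y_-)\ge k\big)&\le e^{-\gamma k}\,\mathbb E\big[e^{\gamma N(y_-)}\big]\le \mathrm C\,e^{-\gamma^2v(k)+\frac{\gamma^2}2v(k-\gamma v(k))},\\
\mathbb P\big(N(y_+)\le k\big)&\le e^{\gamma k}\,\mathbb E\big[e^{-\gamma N(y_+)}\big]\le \mathrm C\,e^{-\gamma^2v(k)+\frac{\gamma^2}2v(k+\gamma v(k))}.
\end{align*}
We have $v(k-\gamma v(k))\le v(k)$, and by concavity
\[
v(k+\gamma v(k))-v(k)\le\gamma v(k)\frac{v(k)-v(k/2)}{k/2}\le\frac{2Mv(k)^2}{k}\longrightarrow0.
\]
A union bound thus gives, for all $n$ above a threshold independent of $\epsilon$,
\[
P_\epsilon(n)\le3\mathrm C\sum_{k\ge n}e^{-(1+\epsilon)v(k)/a}.
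\]
For fixed $\epsilon$ and large $k$, the summand is at most $k^{-1-\epsilon/2}$. Under the hypothesis of (ii) it is $\bigO(k^{-1-\epsilon})$, uniformly in $\epsilon$. Both parts now follow from $\sum_{k\ge n}k^{-1-p}\le(1+\frac1p)n^{-p}$, valid for $n\geq1$ and $p>0$. \qed

\begin{remark}\label{rem:counter}
The following example shows that $s_1$ in \eqref{rigidity} must depend on $\epsilon$, whatever constant replaces $9\mathrm C$. It is not needed later. Take $a=M=2$, $\mu(s)=s$ and $\sigma^2(s)=v(s)=2\log s-4\sqrt{\log s}$. For large $s_0$ these functions meet all the requirements of \cite{CC}.

Start from the configuration $\{1,2,3,\dots\}$. For each large power $n$ of $4$, put $\ell=\log n$ and $h=\lfloor v(n)+\sqrt\ell\rfloor$. Choose $k$ uniformly in $\{2n,\dots,3n-1\}$, and move the points $k,\dots,k+h-1$ to $k+h$. This changes $N(s)$ only for $s\in[2n,4n)$, by at most $h$, and with probability at most $h/n$. For such $s$,
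\[
\mathbb E\big[e^{-\gamma(N(s)-s)}\big]\le e^M\Big(1+\frac hn e^{|\gamma|h}\Big),\qquad
|\gamma|h\le\frac{\gamma^2}2v(n)+\frac{h^2}{2v(n)}\le\frac{\gamma^2}2v(s)+\ell-\sqrt\ell+\bigO(1),
\]
so \eqref{expbound} holds. However, $x_k-k=h$ and $(h/v(k))^2=1+\ell^{-1/2}+\bigO(\ell^{-1})$. For $s=n$ and $\epsilon=\frac12\ell^{-1/2}$ we get $P_\epsilon(\mu(2s))=1$, whereas $\mu(s)^{-\epsilon/2}/\epsilon=2\sqrt\ell\,e^{-\sqrt\ell/4}\to0$.
\end{remark}

\section{RH problem and differential identity}\label{sec:RH}

From now on $s$ is large, $t=e^{-2\pi\nu}$, $Z(\nu)=\mathbb E[t^{N(s)}]$ and $\sigma_3=\operatorname{diag}(1,-1)$. A dot denotes $\partial_\nu$, and a prime denotes the derivative in the complex variable. All estimates are uniform for $\nu$ in compact subsets of $\R$.

\paragraph{Rescaling.}
Let $b=e^{i\pi(1-\rho)}$ and
\[
g(\zeta)=k_s\,s^{-\rho\lambda\zeta}F(\tfrac12+\rho\lambda\zeta),\qquad S(\zeta)=\zeta\log(\zeta/b)-\zeta\quad(\im\zeta\ge0),
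\]
where $k_s>0$ is chosen so that $|g(b)|=1$. The poles of $g$ are negative, its zeros are positive, and $g(0)>0$. Let $\mathcal U$ be the plane cut from the largest pole to $-\infty$ and from the smallest zero to $+\infty$. On $\mathcal U$ we use the branch of $\log g$ that is real at $0$. Finally, put $(c_1,c_2)=(\frac\alpha2,\frac{\alpha+1-\theta}{2\theta})$ in the Wright case and $(c_1,c_2)=(0,\sum\nu_j-\sum\mu_j)$ in the Meijer case. In both cases $\eta=(1-\rho)c_1+\rho c_2$.

\begin{lemma}\label{lem:stirling}
Fix a small $\varepsilon>0$. Uniformly for $|\zeta|\ge\varepsilon$ and $\varepsilon\le\arg\zeta\le\pi-\varepsilon$,
\begin{equation}\label{stirling}
\log g(\zeta)=\lambda\big(S(\zeta)-\re S(b)\big)+c_1\log\zeta-c_2\log(-\zeta)+\bigO(\lambda^{-1}).
\end{equation}
Up to $\bigO(1)$, the real part of the right-hand side remains an upper bound for $\log|g|$ when $0\le\arg\zeta\le\varepsilon$, and a lower bound when $\pi-\varepsilon\le\arg\zeta\le\pi$.
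\end{lemma}

\begin{proof}
Let $m=\frac1\rho-1$, which equals $\frac1\theta$ or $r-q$. Stirling's formula $\log\Gamma(\frac12+c+z)=(z+c)\log z-z+\frac12\log2\pi+\bigO(z^{-1})$ gives in both cases
\[
\log F(\tfrac12+z)=(z+c_1)\log z+(mz-c_2)\log(-z)-\frac z\rho+z\log\frac{s}{(\rho\lambda)^{1/\rho}}+\text{const}+\bigO(z^{-1}),
\]
with a real constant. Substituting $z=\rho\lambda\zeta$ and using $|g(b)|=1$, we obtain \eqref{stirling}.

Near the positive axis, the reflection formula and $|\cos\pi(z-c)|\le e^{\pi|\im z|}$ give
\[
\big|\Gamma(\tfrac12+c-z)\big|^{-1}=\tfrac1\pi\big|\Gamma(\tfrac12-c+z)\cos\pi(z-c)\big|=\bigO\big(|(-z)^{z-c}e^{-z}|\big).
\]
So Stirling's approximation bounds $1/\Gamma$ from above in all directions, up to a constant factor. Since each $\Gamma(1+\mu_j-z)/\Gamma(1+\nu_j-z)$ is a polynomial, this bounds $g$ near the positive axis and $1/g$ near the negative axis as claimed.
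\end{proof}

As $S(b)=-b$, we have in particular
\begin{equation}\label{phase}
\im\log g(b)=-\pi\big(\mu(s)-\eta\big)+\bigO(\lambda^{-1}).
\end{equation}

In the variable $\zeta$, the contours of \eqref{kernel} become curves $\gamma_1,\gamma_2\subset\mathcal U$ in the open left and right half-planes. We take them smooth and symmetric under conjugation. Their upper ends lie on the half-lines $b+(b-1)\R_+$ and $b+(b+1)\R_+$, respectively. By \eqref{stirling}, $g$ decays faster than exponentially on $\gamma_1$, and so does $1/g$ on $\gamma_2$. The $+$ side of an oriented contour is on its left.

\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y$ is a $2\times2$ matrix function, analytic in $\C\setminus(\gamma_1\cup\gamma_2)$, with continuous boundary values.
\item[(b)] $Y_+=Y_-\begin{pmatrix}1&(t-1)g\\0&1\end{pmatrix}$ on $\gamma_1$, and $Y_+=Y_-\begin{pmatrix}1&0\\1/g&1\end{pmatrix}$ on $\gamma_2$.
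\item[(c)] $Y(\zeta)=I+\bigO(\zeta^{-1})$ as $\zeta\to\infty$.
\end{itemize}
By Liouville's theorem, a solution has determinant $1$ and is unique. Hence $Y(\bar\zeta)=\overline{Y(\zeta)}$.

\paragraph{Integrable kernels.}
We use the basic theorem on integrable operators \cite{IIKS,DIZ}. Let $\mathbb H$ have kernel $\mathbf f_2(\tilde u)^T\mathbf f_1(u)/(u-\tilde u)$ on a smooth contour, where $\mathbf f_1,\mathbf f_2$ are smooth, rapidly decaying vectors with $\mathbf f_2^T\mathbf f_1=0$. If $1-(1-t)\mathbb H$ is invertible, then there is a matrix $W=I+\bigO(\zeta^{-1})$, analytic off the contour, with $W_+=W_-(I-2\pi i(1-t)\mathbf f_1\mathbf f_2^T)$. Moreover, $(1-(1-t)\mathbb H)^{-1}\mathbb H$ has kernel
\begin{equation}\label{resolvent}
\frac{\mathbf f_2(\tilde u)^TW_-(\tilde u)^{-1}W_-(u)\mathbf f_1(u)}{u-\tilde u}.
\end{equation}

\begin{proposition}
The RH problem for $Y$ is solvable for every $\nu\in\R$, and
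\begin{equation}\label{diffid}
\partial_\nu\log Z=\frac{\dot t}{2\pi i}\int_{\gamma_1}g\,\big(Y_-^{-1}Y_-'\big)_{21}\,d\zeta.
\end{equation}
\end{proposition}

\begin{proof}
As the process is determinantal, $Z=\det(1-(1-t)\mathbb K|_{[0,s]})$, see \cite{Soshnikov}. The substitution $x=se^{-\xi/(\rho\lambda)}$ makes $\mathbb K|_{[0,s]}$ unitarily equivalent to $\mathbb A\mathbb B$, where $\mathbb A:L^2(\gamma_1)\to L^2(\R_+)$ and $\mathbb B:L^2(\R_+)\to L^2(\gamma_1)$ have kernels
\[
\mathbb A(\xi,u)=\frac{g(u)^{1/2}e^{u\xi}}{2\pi i},\qquad \mathbb B(u,\xi)=\frac{g(u)^{1/2}}{2\pi i}\int_{\gamma_2}\frac{e^{-z\xi}\,dz}{g(z)(z-u)}.
\]
For fixed $s$, both kernels are $\bigO(|g(u)|^{1/2}e^{-c\xi})$ with $c>0$, and hence Hilbert--Schmidt. So $Z=\det(1-(1-t)\mathbb H)$ with $\mathbb H=\mathbb B\mathbb A$. Integration in $\xi$ and partial fractions give
\[
\mathbb H(u,\tilde u)=\frac{g(u)^{1/2}g(\tilde u)^{1/2}}{2\pi i}\,\frac{\phi(u)-\phi(\tilde u)}{u-\tilde u},\qquad \phi(u)=\frac1{2\pi i}\int_{\gamma_2}\frac{dz}{g(z)(z-u)}.
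\]
This has the form above, with $\mathbf f_1=g^{1/2}(1,\phi)^T$ and $\mathbf f_2=\frac{1}{2\pi i}g^{1/2}(-\phi,1)^T$. The operator $1-(1-t)\mathbb H$ is invertible because $Z>0$. Since $\phi_+-\phi_-=1/g$ on $\gamma_2$, the matrix $Y=W\left(\begin{smallmatrix}1&0\\\phi&1\end{smallmatrix}\right)$ solves the RH problem. On the diagonal, \eqref{resolvent} equals $\frac{g}{2\pi i}(Y_-^{-1}Y_-')_{21}$. It remains to use $\partial_t\log Z=\Tr[(1-(1-t)\mathbb H)^{-1}\mathbb H]$.
\end{proof}

\section{Steepest descent analysis}\label{sec:steepest}

\subsection{Saddle point analysis}

The only zero of $S'(\zeta)=\log(\zeta/b)$ is $b$. Let $\Sigma=\Sigma_1\cup\dots\cup\Sigma_5$ be the contour of Figure \ref{fig}. It is symmetric under conjugation and oriented upward, and in the upper half-plane
\[
\Sigma_1=b+(b-1)\R_+,\quad\Sigma_2=b+(b+1)\R_+,\quad\Sigma_3=[-1,b],\quad\Sigma_4=[1,b],\quad\Sigma_5=[0,b].
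\]
Let $\Omega_0$ consist of the two sectors between $\Sigma_1$ and $\Sigma_2$. Let $\Omega_1,\Omega_2$ be the remaining unbounded regions, on the left and on the right, and let $\Omega_3,\Omega_4$ be the bounded regions to the left and to the right of $\Sigma_5$. Fix a small disk $\mathcal D$ centered at $b$, and write $\mathcal D^*$ for its complex conjugate.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\foreach \e in {1,-1}{
\draw[thick] (1,0)--(-1.14,1.642*\e);
\draw[thick] (-1,0)--(0.26,1.642*\e);
\draw[thick] (0,0)--(-0.259,0.966*\e);
\fill (-0.259,0.966*\e) circle (0.03);
\node at (-0.35,1.5*\e) {$\Omega_0$};}
\fill (0,0) circle (0.025);
\node at (0.02,0.98) {$b$}; \node at (0.02,-0.98) {$\bar b$};
\node at (1.12,0) {$1$}; \node at (-1.18,0) {$-1$}; \node at (0.1,-0.06) {$0$};
\node at (-1.15,1.42) {$\Sigma_1$}; \node at (0.36,1.45) {$\Sigma_2$};
\node at (-0.82,0.55) {$\Sigma_3$}; \node at (0.58,0.55) {$\Sigma_4$};
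\node at (0.08,0.36) {$\Sigma_5$};
\node at (-1.8,0) {$\Omega_1$}; \node at (1.7,0) {$\Omega_2$};
\node at (-0.48,0) {$\Omega_3$}; \node at (0.52,0) {$\Omega_4$};
\end{tikzpicture}
\caption{\textit{The contour $\Sigma$. Every piece is oriented upward.}}\label{fig}
\end{figure}

\begin{lemma}\label{lem:decay}
There is $c>0$ such that, outside $\mathcal D\cup\mathcal D^*$, we have $g=\bigO(e^{-c\lambda|\zeta|})$ on $\Sigma_1\cup\Sigma_4$ and $1/g=\bigO(e^{-c\lambda|\zeta|})$ on $\Sigma_2\cup\Sigma_3$.
\end{lemma}

\begin{proof}
For $\zeta=b+\tau(b\pm1)$ with $\tau>-1$,
\[
\frac{d}{d\tau}\re S(\zeta)=(\re b\pm1)\log|\zeta|-\im b\,\arg(\zeta/b).
\]
The line meets the unit circle at $\tau=-1$ and $\tau=0$, so $\log|\zeta|$ has the sign of $\tau$. Also $\im(\zeta/b)=\mp\tau\im b$. Both terms therefore have the sign of $\pm\tau$, and the first tends to $\pm\infty$ as $\tau\to+\infty$. Thus $\pm\re(S(\zeta)-S(b))\ge2c|\zeta|$ outside $\mathcal D$, for some $c>0$, and Lemma \ref{lem:stirling} applies.
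\end{proof}

\subsection{Transformation $Y\mapsto T$}

Let $Y_1,Y_0,Y_2$ be the restrictions of $Y$ to the left, middle and right components of its domain. The jump relations continue each of them analytically to the complement of the zeros and poles of $g$. In addition, $Y_1$ is analytic at the poles and $Y_2$ at the zeros. The matrices
\[
V_1=\begin{pmatrix}1&t-1\\0&1\end{pmatrix},\quad
V_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
V_3=\begin{pmatrix}1&0\\ \frac1t&1\end{pmatrix},\quad
V_4=\begin{pmatrix}1&1-\frac1t\\0&1\end{pmatrix},\quad V_5=t^{-\sigma_3}
\]
satisfy $V_2V_1=V_4V_5V_3$. Let $H=H_j$ in $\Omega_j$, where
\begin{equation}\label{H}
H_0=I,\qquad H_1=V_1,\qquad H_2=V_2^{-1},\qquad H_3=V_1V_3^{-1},\qquad H_4=V_2^{-1}V_4.
\end{equation}
Then $H_+=H_-V_j$ on $\Sigma_j$. Define
\[
\Psi_0=Y_0\,g^{\sigma_3/2},\qquad\Psi=\Psi_0H,\qquad T=\Psi g^{-\sigma_3/2}.
\]
Explicitly, $T=Y_j$ in $\Omega_j$ for $j=0,1,2$, while $T=Y_1\left(\begin{smallmatrix}1&0\\-1/(tg)&1\end{smallmatrix}\right)$ in $\Omega_3$ and $T=Y_2\left(\begin{smallmatrix}1&(1-1/t)g\\0&1\end{smallmatrix}\right)$ in $\Omega_4$. So $T$ has no poles, and it solves the following problem.

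\subsubsection*{RH problem for $T$}
\begin{itemize}
\item[(a)] $T$ is analytic in each $\Omega_j$ and extends analytically to its closure.
\item[(b)] $T_+=T_-\,g^{\sigma_3/2}V_j\,g^{-\sigma_3/2}$ on $\Sigma_j$, for $j=1,\dots,5$.
\item[(c)] $T(\zeta)=I+\bigO(\zeta^{-1})$ as $\zeta\to\infty$.
\end{itemize}

\subsection{Global and local parametrices}

The global parametrix is $\delta^{\sigma_3}$, where $\log\delta(\zeta)=-i\nu\log\frac{\zeta-b}{\zeta-\bar b}$ is cut along $\Sigma_5$ and vanishes at infinity. It is bounded and has the jump $V_5$ on $\Sigma_5$.

In $\mathcal D$, define a conformal coordinate $w$ by
\[
\tfrac12w^2=\lambda\big(S(\zeta)-S(b)\big),\qquad w'(b)=\sqrt{\lambda/b}.
\]
Note that $w/\sqrt\lambda$ depends on neither $s$ nor $\nu$. The arcs $\Sigma_4,\Sigma_2,\Sigma_1,\Sigma_3$ leave $b$ in the directions $\arg w=-\frac\pi2,0,\frac\pi2,\pi$. We use the branch of $\log w$ with these values, cut along $\Sigma_5$. Define $\mathcal L$ and $\mathcal E$ by
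\begin{equation}\label{L}
\mathcal L=\log g+2\log\delta=\mathcal E+\tfrac12w^2-2i\nu\log w,
\end{equation}
and let $E=e^{\mathcal E\sigma_3/2}$. The singularities of $\log\delta$ and $\log w$ cancel in $\mathcal E$, so $\mathcal E$ is analytic near the closure of $\mathcal D$. By \eqref{stirling}, $\re\mathcal E$ and $\mathcal E'$ are $\bigO(1)$ there. Since $|(b-\bar b)w'(b)|^2=4\lambda\sin^2\pi\rho$, we have
\begin{equation}\label{theta}
\vartheta:=\im\mathcal E(b)=\im\log g(b)+\nu\log(4\lambda\sin^2\pi\rho).
\end{equation}

Appendix \ref{app} provides an entire matrix $\Phi_0(w)$ of determinant $1$ such that
\begin{equation}\label{ODE}
\frac{d\Phi_0}{dw}=A\Phi_0,\qquad A=\begin{pmatrix}\frac w2&-\beta_{12}\\\beta_{21}&-\frac w2\end{pmatrix},\qquad
\beta_{12}=\frac{-i\sqrt{2\pi}}{\Gamma(i\nu)},\quad\beta_{21}=\frac{i\,\Gamma(1+i\nu)}{\sqrt{2\pi}}.
\end{equation}
It also shows that if we write $\Phi:=\Phi_0(w)H=\widehat\Phi\,w^{-i\nu\sigma_3}e^{w^2\sigma_3/4}$, then on $\partial\mathcal D$
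\begin{equation}\label{Phihat}
\widehat\Phi=\begin{pmatrix}1+\frac{i\nu-\nu^2}{2w^2}+\bigO(w^{-4})&\frac{\beta_{12}}w+\bigO(w^{-3})\\[1mm]
\frac{\beta_{21}}w+\bigO(w^{-3})&1+\frac{i\nu+\nu^2}{2w^2}+\bigO(w^{-4})\end{pmatrix},
\end{equation}
and that this expansion may be differentiated in $\nu$. The local parametrix is
\[
P=E\,\Phi\,g^{-\sigma_3/2}=E\,\widehat\Phi\,E^{-1}\delta^{\sigma_3}\quad\text{in }\mathcal D,\qquad P(\zeta)=\overline{P(\bar\zeta)}\quad\text{in }\mathcal D^*.
\]

\subsection{Small norm RH problem}

Let $R=TP^{-1}$ in the two disks and $R=T\delta^{-\sigma_3}$ outside them. In $\mathcal D$ this says that
\begin{equation}\label{inside}
\Psi_0=RE\,\Phi_0(w),
\end{equation}
so $R$ is analytic there. Hence $R$ jumps only on a contour $\Sigma_R$ that does not depend on $s$. It consists of the two circles, oriented clockwise, and the parts of $\Sigma_1,\dots,\Sigma_4$ outside them. On these parts the jump is $J_R=I+\bigO(e^{-c\lambda|\zeta|})$, by Lemma \ref{lem:decay}. On $\partial\mathcal D$,
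\[
J_R=E\widehat\Phi E^{-1}=I+\frac1w\begin{pmatrix}0&\beta_{12}e^{\mathcal E}\\\beta_{21}e^{-\mathcal E}&0\end{pmatrix}+\bigO(\lambda^{-1}).
\]

The small norm theorem \cite[Section 7]{DKMVZ} states that $\|R_--I\|_{L^2}=\bigO(\|J_R-I\|_{L^2})$ once $\|J_R-I\|_{L^\infty}$ is small. We insert this in $R=I+\frac1{2\pi i}\int_{\Sigma_R}\frac{R_-(J_R-I)}{\xi-\zeta}d\xi$ and take residues. This gives
\begin{equation}\label{R}
R=I+\bigO(\lambda^{-1/2})\quad\text{in the disks},\qquad R=I+R_1+\bigO(\lambda^{-1})\quad\text{outside them},
\end{equation}
where
\begin{equation}\label{R1}
R_1(\zeta)=\frac{B}{\zeta-b}+\frac{\bar B}{\zeta-\bar b},\qquad
B=\frac1{w'(b)}\begin{pmatrix}0&\beta_{12}e^{\mathcal E(b)}\\\beta_{21}e^{-\mathcal E(b)}&0\end{pmatrix}=\bigO(\lambda^{-1/2}).
\end{equation}
At first, \eqref{R} and its $\zeta$-derivative hold at a fixed distance from $\Sigma_R$. But the bounds on $J_R$ survive small changes of the radius of $\mathcal D$ and of the directions of $\Sigma_1,\dots,\Sigma_4$, and such changes only continue $R$ analytically. So both estimates hold uniformly up to $\Sigma_R$.

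\section{Proof of Theorem \ref{thm:moments}}\label{sec:proof}

\paragraph{Moving the identity to $\Sigma$.}
With $H_\pm$ the values of $H$ on the two sides of $\Sigma_j$, set
\begin{equation}\label{omega}
\omega_j=\Tr\Big[\Psi_0^{-1}\Psi_0'\big(\dot H_+H_+^{-1}-\dot H_-H_-^{-1}\big)\Big]=\Tr\big[\Psi_-^{-1}\Psi_-'\dot V_jV_j^{-1}\big].
\end{equation}
The first expression is analytic in $\mathcal U$. As $\dot H_0=\dot H_2=0$, it gives $\omega_2=0$ and, by telescoping, $\omega_1=\omega_3+\omega_4+\omega_5$. The second expression gives
\[
\omega_1=\dot t\,g\,(T_-^{-1}T_-')_{21},\qquad
\omega_3=-\frac{\dot t}{t^2g}(T_-^{-1}T_-')_{12},\qquad
\omega_4=\frac{\dot t\,g}{t^2}(T_-^{-1}T_-')_{21},\qquad\omega_5=2\pi h,
\]
where $h=\Tr[\Psi^{-1}\Psi'\sigma_3]$. In particular, $\omega_3$ and $\omega_4$ are analytic on the closures of $\Omega_3$ and $\Omega_4$, respectively.

By \eqref{diffid}, $2\pi i\,\partial_\nu\log Z=\int_{\gamma_1}\omega_1\,d\zeta$. Deform $\gamma_1$ to $\Sigma_1\cup\Sigma_5$ and split $\omega_1$ into its three parts on $\Sigma_5$. Then move the integrals of $\omega_3$ and $\omega_4$ to $\Sigma_3$ and $\Sigma_4$. Writing $\omega=\omega_j$ on $\Sigma_j$ and using $\omega(\bar\zeta)=\overline{\omega(\zeta)}$, we find
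\begin{equation}\label{onSigma}
\partial_\nu\log Z=\frac1{2\pi i}\int_\Sigma\omega\,d\zeta=\frac1\pi\im\left(2\pi\int_0^{b_\star}h\,d\zeta+\int_{\Sigma\cap\mathcal D}\omega\,d\zeta\right)+\bigO(e^{-c\lambda}),
\end{equation}
where $b_\star$ is the point of $\Sigma_5$ on $\partial\mathcal D$. The omitted integrals are exponentially small by Lemma \ref{lem:decay} and \eqref{R}.

\paragraph{Moving the local integral to the circle.}
By \eqref{inside} and \eqref{ODE}, we have $\Psi_0^{-1}\Psi_0'=\Phi_0^{-1}\mathcal A\Phi_0$ in $\mathcal D$, where
\[
\mathcal A=(RE)^{-1}(RE)'+w'A(w)
\]
is analytic in the whole disk. Also $\dot\Phi\Phi^{-1}=\dot\Phi_0\Phi_0^{-1}+\Phi_0\dot HH^{-1}\Phi_0^{-1}$. Comparing with \eqref{omega}, we see that $\omega$ is the jump of $\Tr[\mathcal A\dot\Phi\Phi^{-1}]$ across $\Sigma\cap\mathcal D$. Cauchy's theorem in the five sectors of $\mathcal D$ therefore gives
\[
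\int_{\Sigma\cap\mathcal D}\omega\,d\zeta=-\oint\Tr\big[\mathcal A\dot\Phi\Phi^{-1}\big]\,d\zeta.
\]
Here and below, $\oint$ runs counterclockwise around $\partial\mathcal D$, from the $-$ side of $b_\star$ to its $+$ side. Put $X=(\partial_\nu\widehat\Phi)\widehat\Phi^{-1}$. Then $\dot\Phi\Phi^{-1}=X-i\log w\,\Phi\sigma_3\Phi^{-1}$ and $\Tr[\mathcal A\Phi\sigma_3\Phi^{-1}]=h$. Thus \eqref{onSigma} becomes
\begin{equation}\label{main}
\partial_\nu\log Z=2\im\Lambda[h]-2\re\oint\Tr[\mathcal AX]\frac{d\zeta}{2\pi i}+\bigO(e^{-c\lambda}),
\end{equation}
where
\[
\Lambda[f]=\int_0^{b_\star}f\,d\zeta-\oint f\log w\,\frac{d\zeta}{2\pi i}.
\]
Outside the disks, $\Psi=Re^{\mathcal L\sigma_3/2}$. So on the contours of $\Lambda$ we have $h=\mathcal L'+h_1$, with $h_1=\Tr[R^{-1}R'\sigma_3]$ computed from the exterior values of $R$. This leaves three terms to evaluate.

\paragraph{The leading term.}
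We use \eqref{L} and integrate by parts. As $\log w$ increases by $2\pi i$ around the circle,
\[
\oint\mathcal L'\log w\,\frac{d\zeta}{2\pi i}=\big(\mathcal E+\tfrac12w^2\big)(b_\star)-\mathcal E(b)-i\nu\big(2(\log w)_-(b_\star)+2\pi i\big)=\mathcal L_-(b_\star)-\mathcal E(b)+2\pi\nu.
\]
Hence $\Lambda[\mathcal L']=\mathcal E(b)-\mathcal L_-(0)-2\pi\nu$. Since $\mathcal L_-(0)$ is real,
\begin{equation}\label{term1}
2\im\Lambda[\mathcal L']=2\vartheta.
\end{equation}

\paragraph{The Barnes term.}
By \eqref{Phihat} and $\det\widehat\Phi=1$,
\[
X_{11}=-X_{22}=\frac{\frac i2-\nu-\dot\beta_{12}\beta_{21}}{w^2}+\bigO(w^{-4}),\qquad X_{12}=\frac{\dot\beta_{12}}w+\bigO(w^{-3}),\qquad X_{21}=\frac{\dot\beta_{21}}w+\bigO(w^{-3}).
\]
By \eqref{R}, $(RE)^{-1}(RE)'=\frac12\mathcal E'\sigma_3+\bigO(\lambda^{-1/2})$, so this part of $\mathcal A$ contributes $\bigO(\lambda^{-1})$ to $\Tr[\mathcal AX]$. For the other part,
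\[
\Tr[AX]=\frac{\frac i2-\nu-\beta_{12}\dot\beta_{21}}{w}+\bigO(w^{-3}),\qquad\beta_{12}\dot\beta_{21}=-\nu\psi(1+i\nu),
\]
where $\psi=\Gamma'/\Gamma$. Recall that $\frac d{dz}\log G(1+z)=z\psi(1+z)-z+\frac12(\log2\pi-1)$, see \cite[\S5.17]{NIST}. We obtain
\begin{equation}\label{term2}
\begin{split}
-2\re\oint\Tr[\mathcal AX]\frac{d\zeta}{2\pi i}&=2\nu-2\nu\re\psi(1+i\nu)+\bigO(\lambda^{-1})\\
&=\partial_\nu\log\big(G(1+i\nu)G(1-i\nu)\big)+\bigO(\lambda^{-1}).
\end{split}
\end{equation}

\paragraph{The oscillating term.}
By \eqref{R}, and because $R_1$ is off-diagonal,
\[
h_1=\Tr[R'\sigma_3]-\Tr[R_1R_1'\sigma_3]+\bigO(\lambda^{-3/2})=\bigO(\lambda^{-1}).
\]
On the circle, $\log w=\frac12\log\lambda+\bigO(1)$, so $\Lambda[h_1]=-\frac12\log\lambda\oint h_1\frac{d\zeta}{2\pi i}+\bigO(\lambda^{-1})$. The integral of $R'$ reduces to the jumps of $R$ at four points, which are exponentially small. By \eqref{R1}, the residue of $R_1R_1'$ at $b$ is $(\bar BB-B\bar B)/(b-\bar b)^2$. Therefore
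\begin{equation}\label{term3}
2\im\Lambda[h_1]=\frac{\log\lambda}{\lambda\sin^2\pi\rho}\im\big(\beta_{12}\overline{\beta_{21}}\,e^{2i\vartheta}\big)+\bigO(\lambda^{-1}).
\end{equation}

\paragraph{Integration in $\nu$.}
We insert \eqref{term1}--\eqref{term3} in \eqref{main} and integrate from $\nu=0$, where $Z=1$. The function $\beta_{12}\overline{\beta_{21}}$ is smooth in $\nu$ and independent of $s$. By \eqref{theta}, $\vartheta$ is affine in $\nu$ with slope $\log\lambda+\bigO(1)$. One integration by parts thus shows that the integral of \eqref{term3} is $\bigO(\lambda^{-1})$. The other two terms give
\[
\log Z=2\nu\im\log g(b)+\nu^2\log(4\lambda\sin^2\pi\rho)+\log\big(G(1+i\nu)G(1-i\nu)\big)+\bigO(\lambda^{-1}).
\]
By \eqref{phase}, and since $\lambda$ is a constant multiple of $s^\rho$, this is Theorem \ref{thm:moments}. \qed

\appendix
\section{Parabolic cylinder model RH problem}\label{app}

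This model goes back to \cite{Its,DZ}. We verify it in our normalization, which covers all real $\nu$ at once.

\begin{lemma}
There is an entire solution $\Phi_0$ of \eqref{ODE}, analytic in $\nu$ near $\R$ and of determinant $1$, with the following property. For $j=0,\dots,4$, the matrix $\Phi_0H_jw^{i\nu\sigma_3}e^{-w^2\sigma_3/4}$ has the expansion \eqref{Phihat} as $w\to\infty$ with $\arg w$ within $\frac\pi8$ of
\[
[0,\tfrac\pi2],\qquad[\tfrac\pi2,\pi],\qquad[-\tfrac\pi2,0],\qquad[\pi,\tfrac{3\pi}2],\qquad[-\pi,-\tfrac\pi2],
\]
respectively. The expansion may be differentiated in $\nu$.
\end{lemma}

For $\mathcal D$ small enough, the $j$-th sector contains $w(\Omega_j\cap\mathcal D)$, as needed in Section \ref{sec:steepest}.

\begin{proof}
The parabolic cylinder function $D_n(z)$ is entire in $n$ and $z$. It satisfies \cite[Chapter 12]{NIST}
\begin{align}
&D_n'(z)=-\tfrac z2D_n(z)+nD_{n-1}(z)=\tfrac z2D_n(z)-D_{n+1}(z),\label{rec}\\
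&D_n(z)=e^{\pm i\pi n}D_n(-z)+\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{\pm\frac{i\pi}2(n+1)}D_{-n-1}(\mp iz),\label{conn}\\
&D_n(z)=z^ne^{-z^2/4}\Big(1-\frac{n(n-1)}{2z^2}+\bigO(z^{-4})\Big),\qquad z\to\infty,\quad|\arg z|\le\tfrac{5\pi}8,\label{asym}
\end{align}
the last locally uniformly in $n$. Put $\kappa=-i\nu$, so that $t=e^{-2\pi i\kappa}$ and $\beta_{12}\beta_{21}=-\kappa$. Define $\Phi_0=(\varphi_1,\varphi_2)$ by
\[
\varphi_1=e^{\frac{i\pi\kappa}2}\begin{pmatrix}D_\kappa(-iw)\\-i\beta_{21}D_{\kappa-1}(-iw)\end{pmatrix},\qquad
\varphi_2=\begin{pmatrix}\beta_{12}D_{-\kappa-1}(w)\\D_{-\kappa}(w)\end{pmatrix}.
\]
By \eqref{rec}, $\Phi_0$ solves \eqref{ODE}. Apply \eqref{conn} with the lower signs to $\varphi_1$ and with the upper signs to $\varphi_2$. With the reflection formula, this gives
\[
\varphi_3:=\varphi_1-\varphi_2=e^{-\frac{i\pi\kappa}2}\begin{pmatrix}D_\kappa(iw)\\i\beta_{21}D_{\kappa-1}(iw)\end{pmatrix},\qquad
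\varphi_4:=\varphi_2+(t-1)\varphi_1=e^{-i\pi\kappa}\begin{pmatrix}-\beta_{12}D_{-\kappa-1}(-w)\\D_{-\kappa}(-w)\end{pmatrix}.
\]
By \eqref{H}, the matrices $\Phi_0H_j$ for $j=0,\dots,4$ are
\[
(\varphi_1,\varphi_2),\qquad(\varphi_1,\varphi_4),\qquad(\varphi_3,\varphi_2),\qquad(\varphi_3/t,\varphi_4),\qquad(\varphi_3,\varphi_4/t).
\]
Formula \eqref{asym} applies to $\varphi_1,\dots,\varphi_4$ when $\arg w$ is within $\frac{5\pi}8$ of $\frac\pi2,0,-\frac\pi2,\pi$, respectively, and it yields \eqref{Phihat}. In the last two matrices, the factor $1/t$ compensates for the shift of $\arg w$ by $\mp2\pi$ that is needed to enter this range. Since $\Tr A=0$, the determinant of $\Phi_0$ is constant, and it equals $1$ by \eqref{Phihat}. All of this is locally uniform for complex $\nu$ near $\R$, so Cauchy's estimate justifies differentiation in $\nu$.
\end{proof}

\end{document}
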